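\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\DeclareMathOperator\BCT{BCT}
\DeclareMathOperator\Att{Att}
\DeclareMathOperator\ch{ch}
\newcommand\N{\mathbb N}
\newcommand\C{\mathbb C}
\newcommand\leqb{\leq_B}
\newcommand\leqsb{\leq_{\hat B}}
\newcommand\leqgb{\leq_G}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[The geometric Bruhat order is NP-complete]{The geometric Bruhat order on (0,1)-matrices is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bruhat order on permutations is decided by comparing ranks. Its extension to $(0,1)$-matrices, defined by attracting sets in Cherkis bow varieties, was identified by Botta, Foster and Rim\'anyi with the order generated by $2\times2$ interchanges. We prove that comparison in this order is NP-complete, already for matrices with eight rows and at most three 1s in each column, and that describing the order by inequalities takes exponentially many of them. We also prove that it is coNP-complete to decide for which row and column sums the two combinatorial Bruhat orders coincide.
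\end{abstract}

\maketitle

\section{Introduction}

Write $\BCT(r,c)$ for the set of $m\times n$ matrices with entries 0 and 1, row sums $r\in\N^m$ and column sums $c\in\N^n$. This set indexes the torus fixed points of a smooth symplectic variety $X(r,c)$, a Cherkis bow variety of type A \cite{NT,RS}. A generic cocharacter of the torus orders the fixed points: $M'$ is below $M$ if it can be reached from $M$ by repeatedly passing to the closure of an attracting set. This is the \emph{geometric Bruhat order} $\leqgb$, with respect to which stable envelopes are triangular \cite{MO,BR}. For $c=(1,\ldots,1)$ it is the Bruhat order of Schubert calculus, which has two classical descriptions. It is generated by transpositions, and it is decided by Ehresmann's rank inequalities.

Brualdi and Hwang \cite{BH} extended both descriptions to $\BCT(r,c)$. The rank inequalities give the \emph{combinatorial Bruhat order} $\leqb$, and the transpositions give the \emph{secondary Bruhat order} $\leqsb$. They conjectured that the two agree, and Brualdi and Deaett \cite{BD} found a counterexample. Botta, Foster and Rim\'anyi \cite{BFR} then proved that $\leqgb$ equals $\leqsb$.

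So on bow varieties the first description survives and the second does not. The first one, however, only tells us to search for a chain in a set of exponential size. Two questions remain. What replaces the rank inequalities? And for which $r,c$ are they still correct? The second question is recorded as open in \cite[\S2.3]{BFR}. The answer is known when all row sums or all column sums are 1, or are 2 \cite{BD,FCS}, and for square matrices with constant sums \cite{ZY}. We show that, unless $\mathrm{P}=\mathrm{NP}$, neither question has an efficient answer.

\begin{thmx}\label{thm:A}
Deciding whether $M'\leqgb M$ is NP-complete. It remains so for each of the following classes of pairs with $M'\leqb M$:
\begin{enumerate}
\item matrices with 8 rows and all column sums at most 3;
\item matrices with 10 rows, constant row sums, and all column sums equal to 3.
\end{enumerate}
\end{thmx}

In case (2) the varieties are Nakajima quiver varieties of the fixed type $A_9$. The bound 3 is sharp: for column sums at most 2 the rank inequalities decide the order (Proposition~\ref{prop:two}). Theorem~\ref{thm:A} also applies to the highest weight order of parabolic category $\mathcal O$ (Section~\ref{sec:O}).

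The next theorem excludes every short criterion of Ehresmann's type, without any hypothesis from complexity theory.

\begin{thmx}\label{thm:B}
Let $k\geq1$ and $n=12k+12$. There are $r\in\N^9$ and $c\in\N^n$ with the following property. If real valued functions $\varphi_1,\ldots,\varphi_d$ on $\BCT(r,c)$ satisfy
\[
M'\leqgb M\quad\Longleftrightarrow\quad \varphi_s(M')\leq\varphi_s(M)\ \text{ for all } s,
\]
then $d\geq\binom{k}{\lfloor k/2\rfloor}$.
\end{thmx}

For comparison, $\leqb$ is described on the same set by fewer than $8n$ functions, and the set has at most $2^{9n}$ elements. The last theorem concerns the second question.

\begin{thmx}\label{thm:C}
Given $r$ and $c$, it is coNP-complete to decide whether $\leqb$ and $\leqsb$ coincide on $\BCT(r,c)$.
\end{thmx}

As in \cite{BFR}, the vectors in Theorem~\ref{thm:C} are arbitrary. We do not settle the coincidence problem for nonincreasing vectors.

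The proofs treat a chain of interchanges as a schedule. The difference of the rank functions of $M'$ and $M$ has to be written as a sum of indicator functions of rectangles, and two rectangles with a common corner have to be used in a prescribed order. Entries equal to 1 in both matrices can block all unwanted decompositions. This lets us build jobs that wait for resources and then release others. In Section~\ref{sec:NP} we encode 3-\textsc{Partition} by such jobs, in the manner customary in scheduling theory \cite{GJ}. In Section~\ref{sec:dim} the same blocks produce a standard example in the sense of Dushnik and Miller \cite{DM}. Section~\ref{sec:coNP} uses a different construction, based on the invariant entries of Ryser \cite{Ryser}. All three theorems are proved for $\leqsb$; geometry enters only through the theorem of \cite{BFR}.

\section{Combinatorial Bruhat orders}

\subsection{The two orders}
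For $M\in\BCT(r,c)$ put $\Sigma_M(i,j)=\sum_{p\leq i,\,q\leq j}M_{pq}$. Then $M'\leqb M$ means $\Sigma_{M'}\geq\Sigma_M$. An \emph{interchange} replaces a submatrix
\[
L_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}\qquad\text{by}\qquad I_2=\begin{pmatrix}1&0\\0&1\end{pmatrix},
\]
in rows and columns that need not be adjacent. We write $M'\leqsb M$ if a \emph{chain} of interchanges leads from $M$ to $M'$. Both orders are invariant under transposition.

It is convenient to display a pair $(M,M')$ as a single \emph{signed matrix}. Its entry is $0$ or $1$ where the two matrices agree, $+$ where $M$ has 0 and $M'$ has 1, and $-$ where $M$ has 1 and $M'$ has 0.

\subsection{Heights}
Fix $M\in\BCT(r,c)$. The \emph{height} of $N\in\BCT(r,c)$ is the function $u=\Sigma_N-\Sigma_M$. We think of its argument $(i,j)$ as the \emph{cell} between rows $i,i+1$ and columns $j,j+1$. The height vanishes for $i\in\{0,m\}$ and for $j\in\{0,n\}$. The height of $M'$ is always denoted by $D$, so $M'\leqb M$ means $D\geq0$.

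The sum of the entries of $N-M$ in rows $i,\ldots,i'$ and columns $j,\ldots,j'$ is
\begin{equation}\label{eq:block}
u(i',j')+u(i-1,j-1)-u(i-1,j')-u(i',j-1).
\end{equation}
Therefore \eqref{eq:block} is $\geq0$ if all entries of $M$ in this submatrix are 0, and it is $\leq0$ if they are all 1.

For $i<i'$ and $j<j'$ define the \emph{rectangle}
\[
R=[i,i';j,j']=\{(p,q): i\leq p<i',\ j\leq q<j'\}.
\]
Its \emph{corners} are the four matrix positions in rows $i,i'$ and columns $j,j'$. Let $\delta_R$ be the matrix with $+1$ at $(i,j)$ and $(i',j')$, with $-1$ at the other two corners, and with 0 elsewhere. An interchange adds some $\delta_R$ to the matrix and raises the height by 1 on $R$. We say that it \emph{uses} the cells of $R$.

Along a chain from $M$ to $M'$ the height increases from $0$ to $D$. Hence $\leqsb$ implies $\leqb$, every rectangle of the chain lies in the support of $D$, and each cell is used exactly as many times as $D$ prescribes. In particular a chain has at most $m^2n^2$ steps, so the relation $\leqsb$ is in NP.

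\begin{lemma}\label{lem:schedule}
Suppose that $M'-M=\sum_{R\in\mathcal R}\delta_R$, and that no position is a corner of more than two rectangles of $\mathcal R$. Two rectangles with a common corner have opposite signs there. Draw an arrow from the one with sign $+$ to the other if $M$ has 0 at that corner, and the opposite arrow if $M$ has 1. If the resulting directed graph on $\mathcal R$ has no directed cycle, then $M'\leqsb M$.
\end{lemma}

\begin{proof}
Add the matrices $\delta_R$ to $M$ in an order compatible with the arrows. Every entry stays in $\{0,1\}$, so every step is an interchange.
\end{proof}

\begin{lemma}\label{lem:pad}
Let $M,M'\in\BCT(r,c)$ with $1\leq c_j\leq k$ for all $j$. One can enlarge them, in polynomial time, to a pair with $m+k-1$ rows, constant row sums and all column sums $k$, without affecting either of the relations $M'\leqb M$ and $M'\leqsb M$.
\end{lemma}

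\begin{proof}
Adjoining the same rows at the bottom, or the same columns on the right, to both matrices extends $D$ by zero. Since chains stay in the support of $D$, this affects neither relation. First adjoin $k-1$ rows that bring all column sums to $k$. Then adjoin on the right all matrices obtained from the enlarged $M$ by a nontrivial cyclic shift of its rows.
\end{proof}

\subsection{When the two orders differ}

\begin{proposition}\label{prop:two}
The orders $\leqb$ and $\leqsb$ coincide if all column sums are at most 2. They also coincide if $m\leq3$.
\end{proposition}

\begin{proof}
Deleting a constant column affects neither order. So the second statement follows from the first, and we may assume $c_j\geq1$. By Lemma~\ref{lem:pad} we may assume that $r$ is constant and $c=(2,\ldots,2)$. Up to transposition, this case is contained in the theorem of Fernandes, da Cruz and Salom\~ao \cite{FCS}: the orders coincide if $r=(2,\ldots,2)$ and $c$ is nonincreasing.
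\end{proof}

\begin{example}
By Proposition~\ref{prop:two}, the following counterexample has the smallest possible size:
\[
(M,M')=\begin{pmatrix}+&1&1&-\\0&-&+&0\\0&+&-&0\\-&1&1&+\end{pmatrix},
\qquad
\big(D(i,j)\big)_{1\leq i,j\leq3}=\begin{pmatrix}1&1&1\\1&0&1\\1&1&1\end{pmatrix}.
\]
The only interchange available in $M$ uses all nine cells, so $M'\leqb M$ but $M'\not\leqsb M$. One can say that each of the four sides of the ring is waiting for another one. A discrepancy of the same kind was observed for weights of $\mathfrak{gl}(m|n)$ in \cite{CLW}.
\end{example}

\section{The geometric Bruhat order}

\subsection{Bow varieties}
We refer to \cite{NT,RS} for the construction of $X(r,c)$ from a brane diagram with $m$ NS5 branes of charges $r$ and $n$ D5 branes of charges $c$. If $c$ is nonincreasing, then $X(r,c)$ is a Nakajima quiver variety of type $A_{m-1}$ \cite{RS,BR}. The torus $(\C^\times)^n$ acts with fixed point set $\BCT(r,c)$. Let $\Att(M)$ be the set of points whose limit under $t\mapsto(t,t^2,\ldots,t^n)$, as $t\to0$, is the fixed point $M$. The order $\leqgb$ is the transitive closure of the relation $M'\in\overline{\Att(M)}$.

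\begin{theorem}[{\cite[Theorem 4.4]{BFR}}]\label{thm:BFR}
The orders $\leqgb$ and $\leqsb$ on $\BCT(r,c)$ are equal.
\end{theorem}

We use this identification from now on. By transposition, Theorem~\ref{thm:A} also holds for matrices with eight columns, that is, for a torus of rank eight.

\subsection{Parabolic category $\mathcal O$}\label{sec:O}
The same order occurs in representation theory. Let $d=\sum c_j$ and $\rho=(0,-1,\ldots,1-d)$. To $M\in\BCT(r,c)$ attach the weight $\lambda$ of $\mathfrak{gl}_d$ for which $\lambda+\rho$ lists, column by column, the row indices of the 1s in decreasing order. Let $\Delta(M)$ be the parabolic Verma module of highest weight $\lambda$ for the Levi subalgebra $\bigoplus_j\mathfrak{gl}_{c_j}$, and let $L(M)$ be its simple quotient. The following is a routine consequence of Jantzen's sum formula.

\begin{proposition}
The transitive closure of the relation ``$L(M')$ is a composition factor of $\Delta(M)$'' is the relation $M'\leqsb M$.
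\end{proposition}

\begin{proof}
By \cite{Jantzen}, see also \cite{XZ}, the module $\Delta(M)$ has a finite filtration $\Delta^0\supset\Delta^1\supset\cdots$ with $\Delta^0/\Delta^1=L(M)$ and
\[
\sum_{i>0}\ch\Delta^i=\sum_\alpha\theta(s_\alpha\cdot\lambda).
\]
Here $\alpha$ runs over the positive roots outside the Levi subalgebra with $\langle\lambda+\rho,\alpha^\vee\rangle>0$, and $\theta(\mu)$ is the alternating sum of the Verma characters of highest weights $w\cdot\mu$, for $w$ in the Weyl group of the Levi subalgebra. This alternating sum vanishes if $\mu+\rho$ has a repeated entry within one column. So the right hand side is $\sum_N\pm\ch\Delta(N)$, where $N$ runs over the matrices obtained from $M$ by one interchange.

By induction, every composition factor of $\Delta(M)$ is some $L(M')$ with $M'\leqsb M$. Conversely, let $M$ cover $M'$. Then $M'$ is one of the matrices $N$, and $L(M')$ occurs in no other $\Delta(N)$. So $L(M')$ has a nonzero coefficient in the sum.
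\end{proof}

By Theorem~\ref{thm:A}, this order is NP-complete for Levi subalgebras $\mathfrak{gl}_3^{\oplus n}$. By Proposition~\ref{prop:two}, it is decidable in polynomial time for $\mathfrak{gl}_2^{\oplus n}$.

\section{The proof of NP-completeness}\label{sec:NP}

\subsection{Blocks and words}
Our signed matrices have eight rows and are concatenations of six \emph{blocks}. Three of them are
\[
S_1=\begin{pmatrix}
0&+&1&0&0\\
0&0&-&0&0\\
0&0&0&0&0\\
0&0&0&0&0\\
1&-&1&+&1\\
+&0&0&0&-\\
1&0&+&-&1\\
-&0&0&0&+
\end{pmatrix},\quad
S_3=\begin{pmatrix}
0&0&0&0&0\\
0&0&0&0&0\\
0&0&-&0&0\\
0&+&1&0&0\\
1&-&1&+&1\\
+&0&0&0&-\\
1&0&+&-&1\\
-&0&0&0&+
\end{pmatrix},\quad
O=\begin{pmatrix}0\\0\\0\\0\\+\\-\\0\\0\end{pmatrix}.
\]
The \emph{mirror image} of a signed matrix is obtained by reversing the order of the columns and exchanging $+$ with $-$. The other three blocks are the mirror images $T_1$, $T_3$, $\bar O$ of $S_1$, $S_3$, $O$. In each column of each block, $M$ and $M'$ have the same sum, and this sum is 1 or 3.

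A \emph{job} is a concatenation of $O$, some blocks $T_\ell$ and $S_\ell$, and $\bar O$, in this order. A \emph{word} is a concatenation of jobs. We call a word \emph{balanced} if its blocks $S_\ell$ can be matched bijectively with its blocks $T_\ell$, for $\ell=1,3$, so that each $S_1$ is to the left of its partner and each $S_3$ is to the right of its partner. Informally, the cell rows 1 and 3 are two lanes carrying resources, to the right and to the left respectively. A block $S_\ell$ sends one unit into lane $\ell$, and a block $T_\ell$ takes one unit from it.

A balanced word is a pair $(M,M')$ with equal row and column sums and with $D\geq0$. Indeed, summing the entries gives the following description of $D$. Between two consecutive blocks, $D$ vanishes outside the cell rows 1, 3 and 5. In row 5 it is 1 inside a job and 0 between jobs. In row 1 it goes up by one across $S_1$ and down by one across $T_1$. In row 3 it goes up by one across $T_3$ and down by one across $S_3$.

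Inside a block $S_\ell$ we number the columns $1,\ldots,5$, so that the cell columns 0 and 5 are those on its two sides. Then
\begin{equation}\label{eq:D}
\begin{array}{c|cccccc}
D(i,j)&j=0&1&2&3&4&5\\ \hline
i=4&0&0&1&0&0&0\\
5&1&1&1&0&1&1\\
6&0&1&1&0&1&0\\
7&0&1&1&1&1&0
\end{array}
\end{equation}
and row 2 vanishes, except that $D(2,2)=1$ in $S_1$. In rows 1 and 3 the values inside the block are at least the smaller of the values on its two sides. Inside $T_\ell$ the picture is reflected. The unique cell in row 4 of $S_\ell$ or $T_\ell$ with $D=1$ is called its \emph{port}.

\subsection{Inequalities along a chain}
Let $(M,M')$ be a balanced word, let $M'\leqb N\leqb M$, and let $u$ be the height of $N$. Thus $0\leq u\leq D$. For a given block, write $u_i^-$ and $u_i^+$ for the values of $u$ in cell row $i$ immediately to its left and right, and $\omega$ for the value of $u$ at its port.

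\begin{lemma}\label{lem:ineq}
\begin{enumerate}
\item For a block $S_\ell$ we have $u_5^+\leq u_5^-$ and $\omega\leq u_5^-$. For a block $T_\ell$ we have $u_5^+\leq u_5^-$ and $u_5^+\leq\omega$.
\item The difference $u_1^+-u_1^-$ is at most $\omega$ for $S_1$, at most $-\omega$ for $T_1$, and at most $0$ for the other blocks.
\item The difference $u_3^--u_3^+$ is at most $\omega$ for $S_3$, at most $-\omega$ for $T_3$, and at most $0$ for the other blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
Each line of the tables below names a submatrix on which $M$ is constant, and the inequality that \eqref{eq:block} gives for it. We use that $u$ vanishes wherever $D$ does. For both blocks $S_\ell$:
\[
\begin{array}{c|c|c|c}
\text{rows}&\text{columns}&M&\text{inequality}\\ \hline
5&1&1&u(5,1)\leq u(5,0)\\
6,7,8&2&0&u(5,2)\leq u(5,1)\\
5&3&1&u(4,2)\leq u(5,2)\\ \hline
6&2,3&0&u(6,1)\leq u(5,1)\\
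7&1&1&u(7,1)\leq u(6,1)\\
8&2,3,4&0&u(7,4)\leq u(7,1)\\
7&5&1&u(6,4)\leq u(7,4)\\
6&4&0&u(5,4)\leq u(6,4)\\
5&5&1&u(5,5)\leq u(5,4)
\end{array}
\]
This proves (1) for $S_\ell$. Next,
\[
\begin{array}{c|c|c|c|c}
\text{block}&\text{rows}&\text{columns}&M&\text{inequality}\\ \hline
S_1&2,3,4&1,2&0&u(1,2)\leq u(1,0)+\omega\\
S_1&1&3&1&u(1,3)\leq u(1,2)\\
S_1&2&4,5&0&u(1,5)\leq u(1,3)\\ \hline
S_3&3&1,2&0&u(3,0)\leq u(3,2)\\
S_3&4&3&1&u(3,2)\leq u(3,3)+\omega\\
S_3&3&4,5&0&u(3,3)\leq u(3,5)
\end{array}
\]
This proves (2) for $S_1$ and (3) for $S_3$. If row 2 of a block is zero, then \eqref{eq:block} applied to that row gives $u_1^+\leq u_1^-$. If row 3 is zero, it gives $u_3^-\leq u_3^+$. This covers all ``other blocks'' in (2) and (3).

For $T_\ell$ pass to the mirror image of the whole word, which is again balanced. It consists of the reflections of $M'$ and $M$, in this order, and the height of the reflection of $N$ is the reflection of $D-u$. So the inequalities for $S_\ell$ hold for $D-u$ on $T_\ell$, with left and right exchanged. Substituting the values of $D$ gives the assertions.
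\end{proof}

Since $u$ vanishes at both ends of the word, summing (2) and (3) over all blocks gives
\begin{equation}\label{eq:lane}
\sum_{\text{blocks }T_\ell}\omega\ \leq\ \sum_{\text{blocks }S_\ell}\omega\qquad(\ell=1,3).
\end{equation}

\subsection{Constructing chains}\label{sec:rect}
Fix a matching as in the definition of a balanced word. We write $D$ as a sum of indicator functions of the following rectangles.
\begin{itemize}
\item In each block $S_\ell$ take
\[
H=[5,8;1,3],\quad R=[7,8;3,5],\quad R'=[5,7;4,5],\quad V=[\ell,5;2,3].
\]
In each block $T_\ell$ take the reflections of these four rectangles.
\item Between two consecutive blocks of a job take the cell in row 5. We call it a \emph{link}.
\item For each matched pair $S_\ell,T_\ell$ take the cells of row $\ell$ that lie strictly between their two rectangles $V$. We call this rectangle a \emph{bar}.
\end{itemize}
Comparing with the entries of the blocks shows that the matrices $\delta$ of these rectangles add up to $M'-M$, and that no position is a corner of more than two of them. In $S_\ell$ the common corners are $(5,1)$, $(8,3)$, $(7,5)$, $(5,5)$, $(5,3)$, and one more, which is $(1,3)$ in $S_1$ and $(3,2)$ in $S_3$. In this order, they give the following arrows of Lemma~\ref{lem:schedule}:
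\begin{equation}\label{eq:arrowsS}
\text{left link}\to H\to R\to R'\to\text{right link},\qquad H\to V\to\text{bar}.
\end{equation}
In $T_\ell$ the arrows are reflected and reversed:
\begin{equation}\label{eq:arrowsT}
\text{left link}\to R'\to R\to H\to\text{right link},\qquad \text{bar}\to V\to H.
\end{equation}
There are no other arrows.

\subsection{Proof of Theorem \ref{thm:A}}
We have seen that the problem is in NP. We reduce from 3-\textsc{Partition} \cite{GJ}. An instance consists of positive integers $a_1,\ldots,a_{3k}$ and $b$, written in unary, with $\sum a_i=kb$ and $b/4<a_i<b/2$. It is NP-complete to decide whether the $a_i$ can be divided into $k$ groups of sum $b$.

Consider the jobs
\begin{gather*}
A_i=O\,T_3^{a_i}S_1^{a_i}\,\bar O\qquad(1\leq i\leq3k),\\
C_0=O\,S_3^{b}\,\bar O,\qquad
C_j=O\,T_1^{b}S_3^{b}\,\bar O\quad(0<j<k),\qquad
C_k=O\,T_1^{b}\,\bar O,
\end{gather*}
where exponents denote repetition. Let $(M,M')$ be the word $A_1\cdots A_{3k}C_0\cdots C_k$. It has $O(kb)$ columns. Each of $S_1,T_1,S_3,T_3$ occurs $kb$ times, every $S_1$ precedes every $T_1$, and every $T_3$ precedes every $S_3$. So the word is balanced, and any matching may be used in Section~\ref{sec:rect}.

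Call a linear order $\prec$ of the jobs \emph{admissible} if, for every job $J$ and for $\ell=1,3$, the number of blocks $T_\ell$ in the jobs $\preceq J$ is at most the number of blocks $S_\ell$ in the jobs $\prec J$.

\smallskip
\emph{Step 1: an admissible order exists if and only if the instance is solvable.}
Given a solution, take $C_0$, the jobs $A_i$ of the first group, $C_1$, the jobs of the second group, and so on up to $C_k$. This order is admissible.

Conversely, take an admissible order. Let $s_j$ be the sum of the $a_i$ for which $A_i$ precedes the $j$-th of the jobs $C_1,\ldots,C_k$ to appear. The condition for $\ell=1$ at that job gives $s_j\geq jb$. The condition for $\ell=3$ at the last $A_i$ before it gives $s_j\leq b+(j-1)b$. Hence $s_j=jb$ for all $j$, and these jobs cut the sequence of the $A_i$ into $k$ groups of sum $b$.

\smallskip
\emph{Step 2: if an admissible order exists, then $M'\leqsb M$.}
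List the blocks $S_\ell$ and the blocks $T_\ell$ according to the order of their jobs, and match them in this order. By admissibility, each $S_\ell$ belongs to a strictly earlier job than its partner. By \eqref{eq:arrowsS} and \eqref{eq:arrowsT}, there is no directed cycle among the rectangles of one job, and each bar leads from a job to a strictly later one. Lemma~\ref{lem:schedule} applies.

\smallskip
\emph{Step 3: if $M'\leqsb M$, then an admissible order exists.}
Fix a chain. Each job $J$ has a \emph{central link}, which has $O$ and the blocks $T_\ell$ on its left, and the blocks $S_\ell$ and $\bar O$ on its right. Let $\tau(J)$ be the step of the chain that uses this cell.

Apply Lemma~\ref{lem:ineq}(1) to the matrices of the chain. It shows that the ports of the blocks $T_\ell$ of $J$ are used no later than $\tau(J)$, and that the ports of the blocks $S_\ell$ of $J$ are used no earlier than $\tau(J)$. The latter are in fact used strictly later. Indeed, a rectangle containing a port and a link also contains the cell just above the link, where $D=0$.

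Now apply \eqref{eq:lane} to the matrix reached at step $\tau(J)$. It says that the number of blocks $T_\ell$ in the jobs $J'$ with $\tau(J')\leq\tau(J)$ is at most the number of blocks $S_\ell$ in the jobs $J'$ with $\tau(J')<\tau(J)$. So any linear order in which $\tau$ is nondecreasing is admissible.

\smallskip
Together with Theorem~\ref{thm:BFR}, the three steps prove part (1). Part (2) follows from Lemma~\ref{lem:pad}. \qed

\section{There is no short rank criterion}\label{sec:dim}

In this section we add a ninth row, numbered 0, on top of the blocks $S_\ell,T_\ell,O,\bar O$, and fill it with zeros. We need one more block. For $\xi,\eta\in\{0,1\}$, let $K(\xi,\eta)$ be the block with two columns whose rows $0,\ldots,8$ are as follows.
\begin{itemize}
\item Rows 0 and 1 form $I_2$ if $\xi=0$, and $\left(\begin{smallmatrix}+&-\\-&+\end{smallmatrix}\right)$ if $\xi=1$.
\item Rows 6 and 7 form $L_2$ if $\eta=0$, and $\left(\begin{smallmatrix}+&-\\-&+\end{smallmatrix}\right)$ if $\eta=1$.
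\item Rows 2 and 5 are $(0,1)$, and rows 3, 4 and 8 are zero.
\end{itemize}
The first matrix of this pair depends only on $\xi$, and the second depends only on $\eta$.

For subsets $X,Y\subseteq\{1,\ldots,k\}$, let $\xi_i=1$ exactly for $i\in X$, and let $\eta_i=1$ exactly for $i\notin Y$. Put $W_i=S_1\,K(\xi_i,\eta_i)\,T_1$ and
\[
(M_X,M'_Y)=O\;T_3\;W_1\cdots W_k\;S_3\;\bar O.
\]
All matrices $M_X$ and $M'_Y$ are of size $9\times(12k+12)$ and lie in one set $\BCT(r,c)$.

Outside the blocks $K$, the function $D$ is as in Section~\ref{sec:NP}. In cell column 1 of $K(\xi,\eta)$ it is 1 in rows 1, 3 and 5, it is $\xi$ in row 0 and $\eta$ in row 6, and it is 0 elsewhere. The proof of Lemma~\ref{lem:ineq} involves only the given block and the cells on its two sides, so the lemma still holds for the six old blocks.

\begin{proposition}\label{prop:XY}
We have $M'_Y\leqsb M_X$ if and only if $X\not\subseteq Y$.
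\end{proposition}

\begin{proof}
Suppose that $X\subseteq Y$ and that there is a chain. Let $u$ be the height of one of its matrices. We apply \eqref{eq:block} in a block $K(\xi,\eta)$. Row 3 gives $u_3^-\leq u_3^+$. If $\xi=0$, the entries $(2,1)$ and $(1,2)$ give $u(1,2)\leq u(1,1)\leq u(1,0)$. If $\eta=0$, the entries $(6,1)$ and $(5,2)$ give $u(5,2)\leq u(5,1)\leq u(5,0)$.

Let $\alpha_{i-1}$ and $\alpha_i$ be the values of $u$ in row 5 on the left and on the right of $W_i$. For each $i$ we have $\eta_i=0$ or $\xi_i=0$. If $\eta_i=0$, Lemma~\ref{lem:ineq}(1) gives $\alpha_i\leq\alpha_{i-1}$. If $\xi_i=0$, recall that $u$ vanishes in row 1 on both sides of $W_i$. Parts (1) and (2) of the lemma then give
\[
\alpha_i\leq\omega(T_1)\leq\omega(S_1)\leq\alpha_{i-1}
\]
for the two blocks $S_1,T_1$ of $W_i$. Using parts (1) and (3) for the blocks $S_3$ and $T_3$, we obtain
\[
\omega(S_3)\leq\alpha_k\leq\cdots\leq\alpha_0\leq\omega(T_3)\leq\omega(S_3).
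\]
So $\omega(S_3)=\alpha_k$ at every step. The port of $S_3$ and the link on the left of $S_3$ are therefore used by the same interchange. As in Step~3 above, this is impossible.

Now suppose that $X\not\subseteq Y$. Match $S_3$ with $T_3$, and $S_1$ with $T_1$ inside each $W_i$, and take the rectangles of Section~\ref{sec:rect}. In $W_i$, the link from $S_1$ to $T_1$ is now a rectangle of three cells passing through $K$. We make two modifications, in the coordinates of $K$.
\begin{itemize}
\item If $\xi_i=1$, remove the cell $(1,1)$ from the bar of $W_i$. This cuts the bar into two rectangles. Add the rectangle $U=[0,2;1,2]$. The common corners $(2,1)$ and $(2,2)$ give arrows from both pieces to $U$.
\item If $\eta_i=1$, remove the cell $(5,1)$ from the link. This cuts the link into two rectangles. Add the rectangle $U'=[5,7;1,2]$. The common corners $(5,1)$ and $(5,2)$ give arrows from $U'$ to both pieces.
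\end{itemize}
The indicator functions of the new rectangles add up to $D$, and no position is a corner of more than two of them.

The rectangles $U$ are sinks and the $U'$ are sources, so they lie on no directed cycle. By \eqref{eq:arrowsS} and \eqref{eq:arrowsT}, a directed cycle would have to contain the bar of lane 3 and to return from $T_3$ to $S_3$ through every $W_i$. But for $i\in X\setminus Y$ both the bar and the link of $W_i$ are cut. So Lemma~\ref{lem:schedule} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $X$ and $Y$ range over the subsets of size $\lfloor k/2\rfloor$. By Proposition~\ref{prop:XY} and Theorem~\ref{thm:BFR}, we have $M'_Y\leqgb M_X$ exactly when $X\neq Y$. So for each $X$ there is an index $s$ with $\varphi_s(M'_X)>\varphi_s(M_X)$. If two different sets $X$ and $Y$ had the same index $s$, then
\[
\varphi_s(M'_X)>\varphi_s(M_X)\geq\varphi_s(M'_Y)>\varphi_s(M_Y)\geq\varphi_s(M'_X),
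\]
a contradiction.
\end{proof}

\section{The coincidence problem}\label{sec:coNP}

\subsection{Products of small classes}
A \emph{box} is a copy of $\BCT((1,1),(1,1))$, and a \emph{switch} is a copy of $\BCT((2,1,2),(2,1,2))$. By Proposition~\ref{prop:two}, the two orders coincide on each of them. A box has one interior cell. A switch has four, which we call NW, NE, SW and SE. Its five elements are
\[
Z=\begin{pmatrix}1&0&1\\0&1&0\\1&0&1\end{pmatrix},\qquad
Z+\delta_{\rm NE},\quad Z+\delta_{\rm SW},\quad Z-\delta_{\rm NW},\quad Z-\delta_{\rm SE}.
\]
Hence, for any pair in a switch, $D$ is positive on at most one of the cells NW and SE. The indicator function of either cell occurs as $D$.

A \emph{configuration} is a list of boxes and switches, called \emph{pieces} and numbered $\beta=1,2,\ldots$. The columns of each piece are given increasing real coordinates $x$, and its rows increasing real coordinates $y$. We require that no two pieces share an $x$-coordinate or a $y$-coordinate. The $y$-axis points south, and the cells of the pieces become open rectangles in the plane.

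Given an element $M_\beta$ of each piece, we assemble one matrix $M$. Its rows and columns are those of all pieces, sorted by their coordinates. In the rows of piece $\beta$ and the columns of piece $\gamma$ we put $M_\beta$ if $\beta=\gamma$, ones if $\beta<\gamma$, and zeros if $\beta>\gamma$. The row and column sums $r,c$ of $M$ depend only on the configuration. For two such matrices, regard the function $D_\beta$ of the pair $(M_\beta,M'_\beta)$ as a function on the plane, equal to zero outside the cells of $\beta$. We ignore points on the coordinate lines of the pieces.

\begin{lemma}\label{lem:product}
Every element of $\BCT(r,c)$ is assembled in this way. We have $M'\leqb M$ if and only if $\sum_\beta D_\beta\geq0$. We have $M'\leqsb M$ if and only if $D_\beta\geq0$ for every $\beta$.
\end{lemma}

\begin{proof}
For a given $\beta$, let $I$ be the set of rows of the pieces $\leq\beta$, and $J$ the set of columns of the pieces $>\beta$. For any element of $\BCT(r,c)$, the number of ones in $I\times J$ minus the number of ones in $I^c\times J^c$ is $\sum_{i\in I}r_i-\sum_{j\notin J}c_j$. For an assembled matrix this difference has the largest possible value $|I||J|$. So every element is 1 on $I\times J$ and 0 on $I^c\times J^c$. This proves the first statement.

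The second statement holds because $D=\sum D_\beta$. Finally, the four entries changed by an interchange must all belong to one piece. So $\leqsb$ is the product of the orders on the pieces.
\end{proof}

\subsection{The configuration of a hypergraph}
It is NP-complete to decide whether the vertices of a 3-uniform hypergraph can be coloured with two colours so that no edge is monochromatic \cite{Lovasz}. Take such a hypergraph, with vertices $1,\ldots,p$ and edges $e_1,\ldots,e_q$. Put $w=12q$ and $h=3p+3$. We first describe the pieces with integer coordinates.

\begin{itemize}
\item The \emph{target} is the box with $x\in\{-w,w\}$ and $y\in\{0,h\}$.

\item Each vertex $v$ has a switch with $x\in\{-w-1,0,w+1\}$ and $y\in\{3v-1,3v,3v+1\}$.

\item Each edge $e_s=\{v_1<v_2<v_3\}$ has two \emph{gadgets}, a western one at offset $o=-12s$ and an eastern one at offset $o=12(s-1)$. A gadget has two switches:
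\begin{align*}
\text{outer:}&\quad x\in\{o,\,o+8,\,o+11\},&& y\in\{-1,\,3v_2+1,\,h+1\},\\
\text{inner:}&\quad x\in\{o+2,\,o+5,\,o+8\},&& y\in\{-2,\,3v_1+1,\,h+2\}.
\end{align*}
It also has three unit squares $P_1,P_2,P_3$, called \emph{holes}, which are not pieces. Their western sides are at $x=o+4$, $o+5$ and $o+8$. The $y$-range of $P_i$ is $[3v_i-1,3v_i]$ in a western gadget, and $[3v_i,3v_i+1]$ in an eastern one.

\item For each integer $j$ with $-w\leq j<w$ there are one or two boxes with $x\in\{j,j+1\}$, called \emph{fillers}. If this strip contains no hole, there is one filler, with $y\in\{-3,h\}$ for odd $j$ and $y\in\{0,h+3\}$ for even $j$. If it contains a hole with $y$-range $[t,t+1]$, there are two, with $y\in\{-3,t\}$ and $y\in\{t+1,h+3\}$.
\end{itemize}

Now move each side of each filler outwards by a distance between $1/10$ and $2/10$, and move the coordinates of all other pieces by less than $1/10$, so that no two pieces share a coordinate. The holes are not moved. This gives a configuration, and hence vectors $r,c$, in polynomial time. The centre of each unit square of the integer grid lies in the same cells as before.

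The configuration has three properties.

\smallskip
(a) \emph{Every cell of every piece other than the target contains a point that lies in no other piece.}
For the switch of $v$ take the four points $(\pm(w+\frac12),3v\pm\frac12)$. In the remaining cases take $x=j+\frac12$ and choose $j$ and $y$ as follows.
\begin{itemize}
\item For a filler, take its own $j$, with $y=-\frac52$ or $y=h+\frac52$.
\item For an outer switch, take $j=o,\,o+10$ with $y=-\frac12$, and $j=o+1,\,o+9$ with $y=h+\frac12$.
\item For an inner switch, take $j=o+2,\,o+6$ with $y=-\frac32$, and $j=o+3,\,o+7$ with $y=h+\frac32$.
\end{itemize}
The parity rule for the fillers keeps them away from the points chosen for the switches.

\smallskip
(b) \emph{Apart from the target, the centre of a hole $P_i$ lies in exactly the following cells:}
\begin{itemize}
\item the cell NW of the switch of $v_i$ if the gadget is western, and its cell SE if the gadget is eastern;
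\item the cell NW of the outer switch if $i=1,2$, and its cell SE if $i=3$;
\item the cell NW of the inner switch if $i=1$, and its cell SE if $i=2$.
\end{itemize}
So by choosing one of NW and SE in each of the two switches of a gadget, one can cover any two of its holes, but not all three.

\smallskip
(c) \emph{A point of the target that lies in no filler lies in a hole, and in all the cells listed in (b) for that hole.}
Indeed, before the perturbation the fillers cover the target except for the holes, and the holes are disjoint and lie in its interior. The fillers were enlarged by more than $1/10$. So such a point lies in a hole, at distance more than $1/10$ from its boundary. The switches were moved by less than $1/10$.

\subsection{Proof of Theorem \ref{thm:C}}
The two orders differ if and only if there is a pair $M'\leqb M$ with $M'\neq M$ such that no interchange in $M$ gives a matrix $N$ with $M'\leqb N$. Indeed, such a pair is not related by $\leqsb$, and a counterexample with the smallest sum of values of $D$ is such a pair. This condition can be checked in polynomial time, so the coincidence problem is in coNP.

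For hardness, we show that the orders differ on the class $\BCT(r,c)$ constructed above if and only if the hypergraph is 2-colourable.

Suppose that it is, and call the colours NW and SE. In the switch of each vertex choose the cell named by its colour. Every edge has vertices of both colours, so by (b) each gadget has a hole covered by one of these cells. Cover its other two holes by choosing a cell in each of its two switches. Take $(M,M')$ so that $D_\beta$ is the indicator function of the chosen cell for each switch, $D_\beta=1$ on each filler, and $D_\beta=-1$ on the target. By (c) we have $\sum D_\beta\geq0$. By Lemma~\ref{lem:product}, $M'\leqb M$ and $M'\not\leqsb M$.

Conversely, suppose that $M'\leqb M$ and $M'\not\leqsb M$. By (a), $D_\beta\geq0$ for every piece other than the target. By Lemma~\ref{lem:product}, $D_\beta=-1$ on the target. So at the centre of each hole some other $D_\beta$ is positive. No switch is positive on both NW and SE. By (b), each gadget therefore has a hole $P_i$ at which the switch of $v_i$ is positive.

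Give a vertex the colour SE if its switch is positive on SE, and the colour NW otherwise. The eastern gadget of an edge shows that the edge has a vertex of colour SE. The western gadget shows that it has a vertex of colour NW. \qed

\begin{remark}
Two problems remain open. The first is to find the least number of rows for which $\leqgb$ is NP-complete. Unless $\mathrm P=\mathrm{NP}$, it lies between 4 and 8. The second is the coincidence problem for nonincreasing $r$ and $c$. The construction of this section interleaves the rows and columns of the pieces, and so it does not apply there.
\end{remark}

\end{document}
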